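\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Fluctuations of local dimension for skew expanding maps:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leplaideur and Saussol stated a functional central limit theorem for the
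logarithm of the measure of small balls, for Gibbs measures of expanding skew
products of the $d$-torus. We give a short proof of the convergence and of the
criterion for zero variance, in every dimension.

The proof uses no Markov partition. We iterate a small cube until it wraps
around the last coordinate circle, and then drop that coordinate. This writes
the logarithm of the measure of a ball as a sum of $d$ Birkhoff sums, with a
bounded error.

One clause of the original statement is false. The limit is Gaussian and has the
one-dimensional marginals of a Wiener process, but its increments may be
dependent. We determine exactly when it is a Wiener process, and we give a
smooth example on the $2$-torus where it is not.
\end{abstract}

\noindent{\bf Keywords}: Gibbs measure, skew product, local dimension,
invariance principle.

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

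For many invariant measures $\mu$ of smooth dynamical systems, the ratio
$\log\mu(B(x,\eps))/\log\eps$ converges almost everywhere, as $\eps\to0$, to the
Hausdorff dimension $\delta$ of $\mu$ (see \cite{Young,LY,BPS}). Leplaideur and
Saussol \cite{LS} studied the next term in this convergence, for equilibrium
states of non-conformal expanding maps with a triangular structure. Their Main
Theorem says that the process
\begin{equation}\label{eq:N}
N_\eps(t)=\frac{\log\mu(B(x,\eps^t))-t\delta\log\eps}{\sqrt{-\log\eps}},
\qquad t\in[0,1],
\end{equation}
converges in distribution, that the limit is a multiple $\sigma W$ of the Wiener
process, and that $\sigma=0$ exactly when $\mu$ is absolutely
continuous.\footnote{All references to \cite{LS} are to the arXiv text of
December 2009. We have not compared its statement with that of the later version
listed in the bibliography.}

Their argument, which is written for $d=2$, is the only one we know of. It
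replaces balls by sets built from a Markov partition. Much of the work goes into
the boundary of that partition and into the passage back to balls. Our purpose
is to show that balls can be handled directly.

The theorem cannot be proved exactly as stated, because \emph{for $d\ge2$ the
limit need not be a Wiener process}. The computation in
\cite[Section~3.2.2]{LS} gives the right law at each fixed time, but does not
give independent increments. We prove all the other assertions under the
original hypotheses, find the limit, and decide when it is $\sigma W$. The
central limit theorem, which was the main goal of \cite{LS}, is not affected.

\subsection{Statement of the Main Theorem}

\subsubsection{The map and the measure}

Let $\T=\R/\Z$ and let $T\colon\T^d\to\T^d$ be a \emph{skew product}, that is,
\[
T(x)=\bigl(f_1(x_1),f_2(x_1,x_2),\dots,f_d(x_1,\dots,x_d)\bigr).
\]
We take $T$ of class $C^{1+\alpha}$ with $0<\alpha\le1$, which includes the $C^2$
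case of \cite{LS}. We suppose that it is \emph{expanding}:
$\theta:=\sup_x\|(D_xT)^{-1}\|<1$.

Let $\varphi\colon\T^d\to\R$ be H\"older continuous. Its equilibrium state $\mu$
is the unique invariant probability that maximizes $h_\mu+\int\varphi\,d\mu$.
After subtracting a constant from $\varphi$, this maximum (the pressure) is
zero. Put
\[
\ell_k=\log\Bigl|\frac{\partial f_k}{\partial x_k}\Bigr|,\qquad
\lambda_k=\int\ell_k\,d\mu\qquad(1\le k\le d).
\]
A \emph{coboundary} is a function $\chi\circ T-\chi$ with $\chi$ continuous. Two
functions are \emph{cohomologous} if their difference is a coboundary.

\subsubsection{The process}

In \eqref{eq:N} the point $x$ is chosen with law $\mu$, and $\delta$ is the
Hausdorff dimension of $\mu$. Balls are open, so the paths of $N_\eps$ are right
continuous with left limits. We give the space $\CD([0,1])$ of such paths the
Skorohod topology \cite{Bil}. All we need about it is that the Skorohod distance
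is at most the uniform distance.

\subsubsection{Main result and corollaries}

\begin{maintheorem}
Let $T$, $\varphi$ and $\mu$ be as above, and assume
$\lambda_1<\dots<\lambda_d$. There is a centered Brownian motion
$(\CB_1,\dots,\CB_d)$, with a possibly degenerate covariance matrix $(Q_{ij})$,
such that the following holds.
\begin{enumerate}
\item[(i)] As $\eps\to0$, $N_\eps$ converges in distribution in $\CD([0,1])$ to
\[
X(t)=\sum_{k=1}^d\CB_k(t/\lambda_k).
\]
The law of $X(t)$ is $\CN(0,\sigma^2t)$, where
$\sigma^2=\sum_{i,j}Q_{ij}/\max(\lambda_i,\lambda_j)$.

\item[(ii)] We have $\sigma=0$ if and only if $\mu$ is the absolutely continuous
invariant probability, that is, if and only if $\varphi$ is cohomologous to
$-\log|\det DT|$.

\item[(iii)] The process $X$ has the law of $\sigma W$, with $W$ a standard
Wiener process, if and only if
\begin{equation}\label{eq:criterion}
\sum_{(i,j)\,:\ \lambda_i/\lambda_j=r}\frac{Q_{ij}}{\lambda_i}=0
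\qquad\text{for every }r\in(0,1).
\end{equation}
This always holds for $d=1$. For $d=2$ it means $Q_{12}=0$.

\item[(iv)] For every $d\ge2$, condition \eqref{eq:criterion} fails for some
linear $T$ and some $C^\infty$ potential $\varphi$ satisfying the hypotheses.
\end{enumerate}
\end{maintheorem}

The matrix $(Q_{ij})$ is the asymptotic covariance of the functions $\phi_k$
defined in \eqref{eq:phik}. Evaluating at $t=1$ gives the two principal
corollaries of \cite{LS}, unchanged.

\begin{corollary}[Central limit theorem]
The random variables $N_\eps(1)$ converge in distribution to $\CN(0,\sigma^2)$.
\end{corollary}

\begin{corollary}[Median]
Unless $\mu$ is absolutely continuous,
$\mu\{x:\mu(B(x,\eps))\le\eps^\delta\}$ tends to $1/2$.
\end{corollary}

The law of the maximum and the arc-sine law in \cite{LS} involve whole Brownian
paths. Their derivation from the theorem requires \eqref{eq:criterion}.

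\subsection{Plan of the proof and of the paper}

The last coordinate expands fastest. So when the image of a small cube has grown
just enough to wrap around the last circle, its diameter is still bounded
(Lemma~\ref{lem:growth}). At that moment its measure is comparable to that of
its projection on the first $d-1$ coordinates. Pulling both sets back, we relate
the measure of a $d$-dimensional cube to that of a $(d-1)$-dimensional one. After
$d$ such steps we have a formula for the measure of a ball, with an error that is
bounded as the radius varies (Proposition~\ref{prop:ball}). This is done in
Section~\ref{sec:reduction}. In Section~\ref{sec:limit} we apply the invariance
principle and study the limit. Section~\ref{sec:open} contains a complement and
two questions.

Four steps of \cite{LS} disappear: the fibered Markov partition, the invariant
splitting with the slope estimate for boundaries, the Borel--Cantelli estimate of
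the distance to these boundaries, and the comparison of two processes whose radii
differ by an unbounded factor. We also prove the Gibbs property of the projected
measures, which \cite{LS} takes from \cite{CU}. The outside results we use are
the classical facts (F1)--(F4) below, Birkhoff's theorem, and basic properties of
weak convergence.

Several ideas come from earlier work. The times $n_k$, the functions $\phi_k$ and
the use of an invariance principle with a random change of time are those of
\cite{LS}. Treating the coordinates at different times goes back to the
approximate squares of Bedford and McMullen (see \cite{McM}) and to Ledrappier
and Young \cite{LY}. Lemma~\ref{lem:projection} is known in various forms: see
Denker and Gordin \cite{DG} and Hemenway \cite{Hem} for fibered maps, and
Chazottes and Ugalde \cite{CU} and Piraino \cite{Pir} for shifts. We prove it
with the fiberwise operators of \cite{DG,Hem} and an elementary form of
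G.~Birkhoff's cone contraction \cite{Bir}, a tool also used in \cite{Pir}.

\section{Reduction to Birkhoff sums}\label{sec:reduction}

\subsection{Classical facts and notation}

Write $S_nh=\sum_{j=0}^{n-1}h\circ T^j$ and
$\CL_\psi h(x)=\sum_{Ty=x}e^{\psi(y)}h(y)$.

\begin{definition}
A H\"older function $\psi$ is a \emph{normalized potential} for $(T,\mu)$ if
$\CL_\psi1=1$ and $\int\CL_\psi h\,d\mu=\int h\,d\mu$ for every bounded Borel
function $h$.
\end{definition}

For (F1), (F2) and the last sentence of (F3), see \cite[Chapters~5--6]{PU} and
\cite[Chapters~11--12]{VO}. The convergence in (F3) is the usual invariance
principle. For vector-valued functions it follows from \cite{MN}, or from
\cite[Theorem~2.1 and Section~2.2]{Gou}. Fact (F4) is in \cite{Young}.

\begin{enumerate}
\item[(F1)] The equilibrium state $\mu$ is ergodic, has full support, and has a
normalized potential $\varphi_d$ cohomologous to $\varphi$. If $\varphi$ is
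H\"older and $\CL_\varphi1=1$, then its pressure is zero and
$\varphi_d=\varphi$.

\item[(F2)] There is exactly one absolutely continuous invariant probability,
and its density is continuous and positive. It equals $\mu$ if and only if
$\varphi$ is cohomologous to $-\log|\det DT|$.

\item[(F3)] For H\"older functions $h,h'$ of zero mean, the limit
$Q(h,h')=\lim\frac1n\int S_nh\,S_nh'\,d\mu$ exists. Let
$\phi=(\phi_1,\dots,\phi_d)$ be H\"older with zero mean, and extend
$n\mapsto S_n\phi$ to real times by linear interpolation. Then, for each
$\tau>0$, the process $L^{-1/2}S_{Lt}\phi$ converges in distribution in
$C([0,\tau],\R^d)$, as $L\to\infty$, to a Brownian motion with covariance matrix
$(Q(\phi_i,\phi_j))$. Finally, $Q(h,h)=0$ if and only if $h$ is a coboundary.

\item[(F4)] If $\log\mu(B(x,\eps))/\log\eps$ converges almost everywhere to a
constant, then this constant is the Hausdorff dimension of $\mu$.
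\end{enumerate}

Let $\pi_k(x)=(x_1,\dots,x_k)$. The factor $T_k=(f_1,\dots,f_k)$ of $T$ acts on
$\T^k$ and preserves the ergodic measure $\mu_k=(\pi_k)_*\mu$. We regard
functions on $\T^k$ as functions on $\T^d$. Put $\Lambda=\sup\|DT\|$. Since $DT$
is triangular, $DT_k$ and its inverse are the upper left blocks of $DT$ and its
inverse. Hence $T_k$ obeys the same bounds $\theta$ and $\Lambda$ as $T$, and
\begin{equation}\label{eq:ell}
0<\log(1/\theta)\le\ell_k\le\log\Lambda .
\end{equation}

We lift to $\R^d$ without changing the notation. Functions and measures become
$\Z^d$-periodic, and $T$ becomes a triangular diffeomorphism of $\R^d$ whose
inverse is $\theta$-Lipschitz. If $h$ is $\gamma$-H\"older, summing a geometric
series gives
\begin{equation}\label{eq:distortion}
|S_nh(x)-S_nh(y)|\le C_h\,|T^nx-T^ny|^\gamma\qquad(x,y\in\R^d,\ n\ge0).
\end{equation}
If $\psi$ is a normalized potential, then
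\begin{equation}\label{eq:jacobian}
\mu(T^nA)=\int_Ae^{-S_n\psi}\,d\mu\qquad\text{for every Borel set }A\subset\R^d.
\end{equation}
Indeed, for $n=1$ and small $A$ we have
$\CL_\psi(\mathbf 1_Ae^{-\psi})=\mathbf 1_{TA}$. The lifted map is injective, so
the general case follows by additivity and iteration. Both formulas apply to the
factors $T_k$ as well.

\subsection{The projected measures have H\"older potentials}

\begin{lemma}\label{lem:projection}
For $1\le k\le d$, the system $(T_k,\mu_k)$ has a normalized potential
$\varphi_k$.
\end{lemma}

\begin{proof}
For $k=d$ this is (F1). Suppose that $k\ge2$ and that $\varphi_k$ is given, with
H\"older exponent $\gamma$ and H\"older constant $H$. Write
$T_k(u,v)=(f(u),g(u,v))$, with $u\in\T^{k-1}$ and $v\in\T$, and let
$\CL=\CL_{\varphi_k}$. For functions $h$ on $\T$ set
\[
L_uh(w)=\sum_{v:\,g(u,v)=w}e^{\varphi_k(u,v)}h(v),
\]
and let
\[
Z_n(u,w)=L_{f^{n-1}u}\cdots L_u1(w)
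=\sum_{v:\,T_k^n(u,v)=(f^nu,w)}e^{S_n\varphi_k(u,v)} .
\]
We shall find a function $\psi$ and a number $\rho<1$ such that, uniformly in $u$
and $w$,
\begin{equation}\label{eq:ratio}
\log Z_{n+1}(u,w)-\log Z_n(fu,w)=\psi(u)+O(\rho^n),
\end{equation}
and then check that we can take $\varphi_{k-1}=\psi$.

\smallskip\noindent\emph{Existence of $\psi$.}
Let $\CC_b$ be the convex cone of functions $h\ge0$ on $\T$ such that
$h(v)\le e^{b\dist(v,v')^\gamma}h(v')$ for all $v,v'$. The inverse branches of
$g(u,\cdot)$ contract by $\theta$, so $L_u\CC_b\subset\CC_a$ with
$a=\theta^\gamma(b+H)$. Fix $b$ so large that $a<b$, and put
$\eta=(b-a)/(2be^{3b})$. Then
\begin{equation}\label{eq:cone}
p,q\in\CC_a\ \text{ and }\ q(0)\le p(0)\quad\Longrightarrow\quad
p-\eta q\in\CC_b .
\end{equation}
Indeed, $q\le e^{2b}p$, so $h=p-\eta q$ is nonnegative. With
$D=\dist(v,v')^\gamma\le1$ we have
\begin{align*}
e^{bD}h(v')-h(v)&\ge(e^{bD}-e^{aD})p(v')-\eta(e^{bD}-e^{-aD})q(v')\\
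&\ge D\,(b-a-2be^{3b}\eta)\,p(v')=0 .
\end{align*}

Fix $u$, and put $F_n=Z_{n+1}(u,\cdot)$, $G_n=Z_n(fu,\cdot)$ and $\rho=1-\eta/2$.
We construct nested intervals $[s_n,t_n]$ of length $\rho^n/\eta$ such that
\[
F_n-s_nG_n\in\CC_b\qquad\text{and}\qquad t_nG_n-F_n\in\CC_b .
\]
Since $F_0=L_u1\le1=G_0$, the interval $[0,1/\eta]$ works for $n=0$, by
\eqref{eq:cone}. Given $[s_n,t_n]$, apply $L_{f^{n+1}u}$. The functions
$F_{n+1}-s_nG_{n+1}$ and $t_nG_{n+1}-F_{n+1}$ then lie in $\CC_a$, and so does
their average $q=\frac12(t_n-s_n)G_{n+1}$. One of the two is at least $q(0)$ at
$0$. By \eqref{eq:cone} it stays in $\CC_b$ when we subtract $\eta q$. This moves
one endpoint inwards by $\frac\eta2(t_n-s_n)$, as required.

The ratio $F_n/G_n$ takes its values in $[s_n,t_n]$. It is at least
$e^{\min\varphi_k}$, because this is true for $n=0$ and the operators are
positive. So \eqref{eq:ratio} holds, where $e^{\psi(u)}$ is the common point of
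the intervals.

\smallskip\noindent\emph{H\"older continuity.}
In the lift, the points $(u,v)$ in the sum $Z_n(u,w)$ are $T_k^{-n}(f^nu,w+j)$
for $0\le j<\kappa^n$, where $\kappa$ is the number of sheets of the coverings
$g(u,\cdot)$. By \eqref{eq:distortion},
$|\log Z_n(u,w)-\log Z_n(u',w)|\le C|f^nu-f^nu'|^\gamma$. Hence
\eqref{eq:ratio} gives
\[
|\psi(u)-\psi(u')|\le C'\bigl(\rho^n+(\Lambda^n|u-u'|)^\gamma\bigr)
\qquad\text{for all }n\ge0 .
\]
For $0<|u-u'|\le1$, take the largest $n$ with $\Lambda^n\le|u-u'|^{-1/2}$. Both
terms are then bounded by a constant times a fixed positive power of $|u-u'|$.

\smallskip\noindent\emph{Normalization.}
Let $\CL_\psi$ be the transfer operator of $f$. The identity $\CL1=1$ says that
$\sum_{fu=z}L_u1=1$, so $\sum_{fu=z}Z_{n+1}(u,w)=Z_n(z,w)$. Dividing by the right
side and letting $n\to\infty$ gives $\CL_\psi1=1$. Next, let $h\ge0$ be a bounded
Borel function of $u$ alone. Then $\CL^nh(z,w)=\sum_{f^nu=z}h(u)Z_n(u,w)$, so
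\eqref{eq:ratio} gives $\CL^{n+1}h=e^{O(\rho^n)}\CL^n(\CL_\psi h)$. Integrating
against $\mu_k$ and letting $n\to\infty$, we get
$\int h\,d\mu_{k-1}=\int\CL_\psi h\,d\mu_{k-1}$.
\end{proof}

\subsection{Lyapunov exponents and the growth of a small ball}

The next lemma is the only place in this section where the order of the
exponents enters.

\begin{lemma}\label{lem:growth}
For $\mu$-almost every $x$ there is $c(x)>0$ such that, for all $y\in\R^d$ and
$n\ge0$,
\[
|y-x|\,e^{S_n\ell_d(x)}\le c(x)\quad\Longrightarrow\quad|T^ny-T^nx|\le1 .
\]
\end{lemma}

\begin{proof}
Put $A_i(m)=e^{S_m\ell_i(x)}$ and $\beta_m=\sum_{1\le j<i\le d}A_j(m)/A_i(m)$.
Since $\lambda_j<\lambda_i$ for $j<i$, Birkhoff's theorem shows that
$\beta=\sum_m\beta_m$ is finite for almost every $x$.

Let $y\ne x$ and $\Delta(m)=T^my-T^mx$. Let $N$ be the first time at which
$|\Delta(N)|>1$. By expansion, $N$ is finite and $|\Delta(m)|\le\theta^{N-1-m}$
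for $m<N$. The mean value theorem for $f_i$ gives
\[
|\Delta_i(m+1)|\le e^{\ell_i(T^mx)+C|\Delta(m)|^\alpha}|\Delta_i(m)|
+\Lambda\sum_{j<i}|\Delta_j(m)| ,
\]
where $C$ bounds the H\"older constants of the $\ell_i$. Divide by $A_i(m+1)$,
which is at least $A_i(m)$. The numbers $z_m=\max_i|\Delta_i(m)|/A_i(m)$ then
satisfy
\[
z_{m+1}\le\bigl(e^{C|\Delta(m)|^\alpha}+\Lambda\beta_m\bigr)z_m
\le e^{C|\Delta(m)|^\alpha+\Lambda\beta_m}z_m .
\]
Hence $z_N\le M|y-x|$ with $M=\exp\bigl(C/(1-\theta^\alpha)+\Lambda\beta\bigr)$,
and
\[
1<|\Delta(N)|\le z_N\sum_iA_i(N)\le M(1+\beta)\,|y-x|\,A_d(N).
\]
Take $c(x)=1/(M(1+\beta))$. If $|y-x|A_d(n)\le c(x)$, then $A_d(n)<A_d(N)$, and
therefore $n<N$.
\end{proof}

\subsection{The measure of a ball, one coordinate at a time}

Let $\mu_0$ be the unit mass on the one-point space $\R^0$, and let
$\varphi_0=0$. For $1\le k\le d$ define
\begin{equation}\label{eq:phik}
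\delta_k=-\frac1{\lambda_k}\int(\varphi_k-\varphi_{k-1})\,d\mu,\qquad
\phi_k=\varphi_k-\varphi_{k-1}+\delta_k\ell_k .
\end{equation}
The functions $\phi_k$ are H\"older and have zero mean. For $s\ge0$, let
$n_k(s)=n_k(x,s)$ be the largest $n\ge0$ such that $S_n\ell_k(x)\le s$. By
\eqref{eq:ell} and Birkhoff's theorem,
\begin{equation}\label{eq:times}
S_{n_k(s)}\ell_k(x)=s+O(1),\qquad
\lim_{s\to\infty}\frac{n_k(s)}s=\frac1{\lambda_k}\quad\text{almost everywhere.}
\end{equation}
We write $O_x(1)$ for a quantity with a bound that may depend on $x$ but not
on~$s$.

\begin{proposition}\label{prop:ball}
We have $\delta=\delta_1+\dots+\delta_d$, and for $\mu$-almost every $x$,
\begin{equation}\label{eq:ball}
\log\mu(B(x,e^{-s}))+\delta s=\sum_{k=1}^dS_{n_k(s)}\phi_k(x)+O_x(1)
\qquad(s\ge0).
\end{equation}
\end{proposition}

\begin{proof}
Since $\mu$ has full support, only large $s$ need be considered. Let
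$K_k(s)=\pi_kx+[-e^{-s},e^{-s}]^k$. We claim that for $1\le k\le d$,
\begin{equation}\label{eq:step}
\log\mu_k(K_k(s))-\log\mu_{k-1}(K_{k-1}(s))
=S_{n_k(s)}(\varphi_k-\varphi_{k-1})(x)+O_x(1).
\end{equation}
We write the proof for $k=d$. For smaller $k$, replace $(T,\mu)$ by
$(T_k,\mu_k)$, here and in Lemma~\ref{lem:growth}. We call the last coordinate
direction vertical.

Let $m$ be the largest integer such that
$\sqrt d\,e^{-s}e^{S_m\ell_d(x)}\le c(x)$. Then $S_m\ell_d(x)=s+O_x(1)$, so
$m=n_d(s)+O_x(1)$ by \eqref{eq:ell}. By Lemma~\ref{lem:growth}, the set
$T^mK_d(s)$ has diameter at most $2$. By \eqref{eq:distortion}, it follows that
$S_m\ell_d=s+O_x(1)$ on the whole of $K_d(s)$. Thus $T^m$ maps each vertical
section of $K_d(s)$, which has length $2e^{-s}$, onto a vertical segment of length
at least some $c'(x)>0$.

Choose $j=j(x)\ge0$ with $\theta^{-j}c'(x)\ge1$, and put
\[
n=m+j,\qquad R=2\Lambda^j,\qquad E=T^nK_d(s),\qquad
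E'=\pi_{d-1}E=T_{d-1}^nK_{d-1}(s).
\]
The sets $E$ and $E'$ have diameter at most $R$. The section of $E$ above each
point of $E'$ is a closed interval of length between $1$ and $R$. It therefore
meets each class modulo $1$ at least once and at most $R+1$ times. As $\mu$ is
periodic and $\mu(E'\times[0,1))=\mu_{d-1}(E')$, we obtain
\[
\mu_{d-1}(E')\le\mu(E)\le(R+1)\,\mu_{d-1}(E').
\]
On the other hand, \eqref{eq:jacobian} and \eqref{eq:distortion} give
\begin{align*}
\log\mu(K_d(s))&=\log\mu(E)+S_n\varphi_d(x)+O_x(1),\\
\log\mu_{d-1}(K_{d-1}(s))&=\log\mu_{d-1}(E')+S_n\varphi_{d-1}(x)+O_x(1).
\end{align*}
Subtracting, and using $n=n_d(s)+O_x(1)$, we get \eqref{eq:step}.

Now sum \eqref{eq:step} over $k$ and use \eqref{eq:times}:
\[
\log\mu(K_d(s))+s\sum_k\delta_k=\sum_kS_{n_k(s)}\phi_k(x)+O_x(1).
\]
We may replace the cube by the ball, because
$K_d(s+d)\subset B(x,e^{-s})\subset K_d(s)$ and $n_k(s+d)-n_k(s)$ is bounded. The
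right side is $o(s)$ almost everywhere by Birkhoff's theorem, so
$\sum_k\delta_k=\delta$ by (F4).
\end{proof}

\section{Invariance principle and the limit process}\label{sec:limit}

From now on $Q_{ij}=Q(\phi_i,\phi_j)$, and $\CB=(\CB_1,\dots,\CB_d)$ is a
Brownian motion with this covariance matrix.

\subsection{Convergence}

We prove (i). Put $L=-\log\eps$, $\phi=(\phi_1,\dots,\phi_d)$ and
$Y_L(t)=L^{-1/2}S_{Lt}\phi$ for $0\le t\le1+1/\lambda_1$. By (F3) and the
continuous mapping theorem, the process $X_L(t)=\sum_kY_{L,k}(t/\lambda_k)$
converges in distribution to $X$ in $C([0,1])$. It remains to show that
$\|N_\eps-X_L\|_\infty\to0$ in probability \cite[Theorem~3.1]{Bil}.

Let $C(x)$ be the supremum over $s$ of the absolute error in \eqref{eq:ball}.
With $s=Lt$, that formula reads
\[
\Bigl|N_\eps(t)-\sum_kY_{L,k}\bigl(n_k(Lt)/L\bigr)\Bigr|\le C(x)/\sqrt L .
\]
By \eqref{eq:times},
$\omega_L=L^{-1}\max_k\sup_{s\le L}|n_k(s)-s/\lambda_k|$ tends to $0$ almost
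everywhere. Fix $h\in(0,1)$. On the event $\{\omega_L\le h\}$, whose probability
tends to $1$, we have
\[
\|N_\eps-X_L\|_\infty\le d\sup_{|t-t'|\le h}|Y_L(t)-Y_L(t')|+C(x)/\sqrt L .
\]
As $L\to\infty$, the right side converges in distribution to
$d\sup_{|t-t'|\le h}|\CB(t)-\CB(t')|$. This in turn tends to $0$ almost surely as
$h\to0$, which proves the convergence.

The limit $X$ is a centered Gaussian process. For $r,t\in[0,1]$ its covariance is
\begin{equation}\label{eq:cov}
\E[X(rt)X(t)]=t\,\Gamma(r),\qquad
\Gamma(r)=\sum_{i,j}Q_{ij}\min\Bigl(\frac r{\lambda_i},\frac1{\lambda_j}\Bigr).
\end{equation}
Since $\Gamma(1)=\sigma^2$, the proof of (i) is complete.

\subsection{Vanishing of the variance}

We prove (ii). Put $\tau_k=1/\lambda_k$ and $\tau_{d+1}=0$, so that
$\tau_1>\dots>\tau_{d+1}$, and let
\[
\Phi_k=\phi_1+\dots+\phi_k=\varphi_k+\sum_{i\le k}\delta_i\ell_i .
\]
We have $X(1)=\sum_k\sum_{i\le k}\bigl(\CB_i(\tau_k)-\CB_i(\tau_{k+1})\bigr)$.
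The increments of $\CB$ are independent, so
\[
\sigma^2=\sum_{k=1}^d(\tau_k-\tau_{k+1})\,Q(\Phi_k,\Phi_k).
\]

Suppose that $\sigma=0$. By (F3), each $\Phi_k$ is a coboundary, so the sums
$S_n\Phi_k$ are uniformly bounded. Integrate $\CL_{\varphi_k}^n1=1$ against
Lebesgue measure on $\T^k$ and change variables:
\[
1=\int_{\T^k}e^{S_n\varphi_k}\,|\det DT_k^n|\,dx
=\int_{\T^k}\exp\Bigl(S_n\Phi_k+\sum_{i\le k}(1-\delta_i)S_n\ell_i\Bigr)dx .
\]
If $k$ were the first index with $\delta_k\ne1$, then by \eqref{eq:ell} the
integrand would tend uniformly to $0$ or to $\infty$. Hence every $\delta_k$
equals $1$, and $\Phi_d=\varphi_d+\log|\det DT|$ is a coboundary. By (F1),
$\varphi$ is cohomologous to $-\log|\det DT|$. By (F2), this is equivalent to the
absolute continuity of $\mu$.

Conversely, if $\mu$ is absolutely continuous, its density is continuous and
positive. Then $\delta=d$ and $N_\eps\to0$ uniformly, so $\sigma=0$.

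\subsection{When the limit is a Wiener process}

We prove (iii). The law of a centered Gaussian process is determined by its
covariance. By \eqref{eq:cov}, $X$ has the law of $\sigma W$ if and only if
$\Gamma(r)=\sigma^2r$ on $[0,1]$. The function $\Gamma$ is continuous and
piecewise affine, with $\Gamma(0)=0$ and $\Gamma(1)=\sigma^2$. So the condition
is that its slope has no jump in $(0,1)$. The slope of the term $(i,j)$ changes
only at $r=\lambda_i/\lambda_j$, where it drops by $Q_{ij}/\lambda_i$. This gives
\eqref{eq:criterion}.

\subsection{The limit need not be a Wiener process}

We prove (iv). In \eqref{eq:ball}, the point $T^nx$ contributes through $\phi_1$
when $s$ is about $n\lambda_1$, and again through $\phi_2$ when $s$ is about
$n\lambda_2$. We build an example in which these two contributions are
correlated.

\subsubsection{The potential}

Let $T(x,y)=(2x,3y)$ on $\T^2$, so that $\lambda_1=\log2<\lambda_2=\log3$. Let
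$p(x)=\frac12\bigl(1+\frac1{20}\cos2\pi x\bigr)$. Then $\sum_{2x=z}p(x)=1$ and
$|\log(2p)|<1/16$.

\begin{lemma}\label{lem:q}
There are a positive $C^\infty$ function $q$ on $\T^2$ and a constant $c_0$ such
that, for all $x,w\in\T$,
\[
\sum_{3y=w}q(x,y)=1,\qquad\sum_{3y=w}q(x,y)\log q(x,y)=\log p(x)+c_0 .
\]
\end{lemma}

\begin{proof}
For $0\le a<1$ and $w\in\T$, put
\[
J(a,w)=\frac13\sum_{3y=w}(1+a\cos2\pi y)\log(1+a\cos2\pi y).
\]
We have $\sum_{3y=w}\cos2\pi y=0$ and $\sum_{3y=w}\cos^22\pi y=3/2$. Hence $J$ and
$\partial_aJ$ vanish at $a=0$, and
\[
\partial_a^2J=\frac13\sum_{3y=w}\frac{\cos^22\pi y}{1+a\cos2\pi y}\ge\frac14 .
\]
So on $(0,1)$ the function $J(\cdot,w)$ has a positive derivative and takes every
value in $(0,1/8)$. The equation $J(a,w)=\frac1{16}+\log(2p(x))$ therefore has a
unique solution $a=a(x,w)$ in $(0,1)$, which is smooth by the implicit function
theorem. Take $q(x,y)=\frac13\bigl(1+a(x,3y)\cos2\pi y\bigr)$ and
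$c_0=\frac1{16}+\log\frac23$.
\end{proof}

Set $\varphi(x,y)=\log p(x)+\log q(x,y)$ and $\CL=\CL_\varphi$. Then $\CL1=1$, so
$\varphi_2=\varphi$ by (F1). In the proof of Lemma~\ref{lem:projection} we now
have $Z_n(x,w)=\prod_{j<n}p(2^jx)$, so $\varphi_1=\log p$. Since $\ell_1$ and
$\ell_2$ are constant,
\[
\phi_1=\log p-\int\log p\,d\mu,\qquad\phi_2=\log q-\int\log q\,d\mu .
\]

\subsubsection{The covariance}

Let $\xi=\phi_2-\phi_1$. By Lemma~\ref{lem:q}, the sum
$\sum_{3y=w}q(x,y)\xi(x,y)$ is a constant $c_1$. Let $h$ be a continuous function
of the first coordinate alone. Then $\CL h$ is again such a function, and
$\CL(h\xi)=c_1\CL h$. Taking $h=1$ and integrating gives
$c_1=\int\xi\,d\mu=0$. Hence $\int h\xi\,d\mu=0$ for every such $h$. In
particular, for all $n\ge0$,
\[
\int(\phi_1\circ T^n)\,\xi\,d\mu=0,\qquad
\int\phi_1\,(\xi\circ T^n)\,d\mu=\int(\CL^n\phi_1)\,\xi\,d\mu=0 .
\]
Thus $Q(\phi_1,\xi)=0$, which means $Q_{12}=Q_{11}$.

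Since $p(0)\ne p(1/3)=p(2/3)$, the function $\phi_1$ has different averages on the
periodic orbits of $(0,0)$ and $(1/3,0)$. So it is not a coboundary, and
$Q_{12}=Q_{11}>0$ by (F3). Condition \eqref{eq:criterion} fails. Explicitly, for
$r=\log2/\log3$, formula \eqref{eq:cov} gives
\[
\E\bigl[X(r)\,(X(1)-X(r))\bigr]=\frac{1-r}{\log3}\,Q_{12}>0 ,
\]
so $X$ does not have the law of any multiple of $W$.

For $d>2$, take $T(x)=(2x_1,3x_2,\dots,(d+1)x_d)$ and the potential
$\varphi(x_1,x_2)-\sum_{k=3}^d\log(k+1)$. Then $\mu_2$, $\phi_1$ and $\phi_2$ are
as before, and $\phi_k=0$ for $k\ge3$. So \eqref{eq:criterion} fails again. This
completes the proof of the Main Theorem. \qed

\section{A complement and open questions}\label{sec:open}

\subsection{One Wiener process for each coordinate}

A Wiener limit does hold for the contribution of each coordinate separately.
Apply the argument of Section~3.1 to \eqref{eq:step}, without summing over $k$.
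It shows that
\[
\frac1{\sqrt L}\Bigl(\log\frac{\mu_k(K_k(Lt))}{\mu_{k-1}(K_{k-1}(Lt))}
+\delta_kLt\Bigr),\qquad t\in[0,1],
\]
converges to $\CB_k(t/\lambda_k)$, a Wiener process of variance
$Q_{kk}/\lambda_k$. The sum of these $d$ processes can have dependent increments
because they are correlated and run at different speeds.

\subsection{Other exponents and other systems}

Lemma~\ref{lem:growth} needs the exponents to increase strictly with the index,
as does the proof in \cite{LS}. What is the limit when two exponents coincide, or
when a fiber expands more slowly than the base? Our argument does not cover these
cases.

Leplaideur and Saussol also conjecture a Wiener limit for equilibrium states of
Axiom~A diffeomorphisms. The example above suggests asking instead for a Gaussian
limit of the form $\sum_k\CB_k(t/|\lambda_k|)$. We do not know whether this holds
without a skew product structure.

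\begin{thebibliography}{McM84}

\bibitem[BPS99]{BPS}
L.~Barreira, Y.~Pesin and J.~Schmeling.
Dimension and product structure of hyperbolic measures.
\emph{Ann. of Math.} 149 (1999), 755--783.

\bibitem[Bil99]{Bil}
P.~Billingsley.
\emph{Convergence of Probability Measures}, second edition. Wiley, 1999.

\bibitem[Bir57]{Bir}
G.~Birkhoff.
Extensions of Jentzsch's theorem.
\emph{Trans. Amer. Math. Soc.} 85 (1957), 219--227.

\bibitem[CU11]{CU}
J.-R.~Chazottes and E.~Ugalde.
On the preservation of Gibbsianness under symbol amalgamation.
In \emph{Entropy of Hidden Markov Processes and Connections to Dynamical
Systems}, London Math. Soc. Lecture Note Ser. 385, 72--97. Cambridge Univ. Press,
2011.

\bibitem[DG99]{DG}
M.~Denker and M.~Gordin.
Gibbs measures for fibred systems.
\emph{Adv. Math.} 148 (1999), 161--192.

\bibitem[Gou10]{Gou}
S.~Gou\"ezel.
Almost sure invariance principle for dynamical systems by spectral methods.
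\emph{Ann. Probab.} 38 (2010), 1639--1671.

\bibitem[Hem23]{Hem}
G.~Hemenway.
Equilibrium states for non-uniformly expanding skew products.
arXiv:2304.02529.

\bibitem[LS09]{LS}
R.~Leplaideur and B.~Saussol.
Central limit theorem for dimension of Gibbs measures for skew expanding maps.
arXiv:0912.3170. A later version is entitled \emph{Central limit theorem for
dimension of Gibbs measures in hyperbolic dynamics}.

\bibitem[LY85]{LY}
F.~Ledrappier and L.-S.~Young.
The metric entropy of diffeomorphisms. Part II: Relations between entropy,
exponents and dimension.
\emph{Ann. of Math.} 122 (1985), 540--574.

\bibitem[McM84]{McM}
C.~McMullen.
The Hausdorff dimension of general Sierpi\'nski carpets.
\emph{Nagoya Math. J.} 96 (1984), 1--9.

\bibitem[MN09]{MN}
I.~Melbourne and M.~Nicol.
A vector-valued almost sure invariance principle for hyperbolic dynamical
systems.
\emph{Ann. Probab.} 37 (2009), 478--505.

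\bibitem[Pir17]{Pir}
M.~Piraino.
Projections of Gibbs states for H\"older potentials.
arXiv:1709.07561.

\bibitem[PU10]{PU}
F.~Przytycki and M.~Urba\'nski.
\emph{Conformal Fractals: Ergodic Theory Methods}.
London Math. Soc. Lecture Note Ser. 371. Cambridge Univ. Press, 2010.

\bibitem[VO16]{VO}
M.~Viana and K.~Oliveira.
\emph{Foundations of Ergodic Theory}. Cambridge Univ. Press, 2016.

\bibitem[You82]{Young}
L.-S.~Young.
Dimension, entropy and Lyapunov exponents.
\emph{Ergodic Theory Dynam. Systems} 2 (1982), 109--124.

\end{thebibliography}

\end{document}
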